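\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DM}{\widetilde{DM}}
\newcommand{\DMe}{\widetilde{DM}^{eff}}
\newcommand{\CHW}{\widetilde{CH}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{A Short Proof of the Projective Bundle Theorem\\ for MW-Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang's projective bundle theorem for MW-motives and Chow-Witt groups. An algebraic form of Stong's projection gives every vector bundle a Thom class with coefficients in the cone of the Hopf map, and the theorem follows from three formal properties of this class. Slices, Steenrod operations and Grassmannians are not needed.

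The proof also applies when the base is not quasi-projective.

\medskip
\noindent 2020 Mathematics Subject Classification: 14F42, 11E81

\noindent Keywords and Phrases: MW-motive, Projective bundle, Hopf map, Thom class
\end{abstract}

\section{Introduction}
The Chow-Witt groups of a projective bundle need not form a free module over those of the base. Fasel \cite{F2} computed them for projective spaces, together with the $I^j$-cohomology of projective bundles. Yang \cite{Y} then described the projective bundle itself in the category of MW-motives of \cite{BCDFO}: most Tate summands of the classical formula are glued in pairs by the Hopf map $\eta$. The aim of this paper is a short proof of Yang's theorem.

For $S\in Sm/k$ and a commutative ring $R$, let $\DMe(S,R)$ and $\DM(S,R)$ be the effective and stable categories of MW-motives. We write $M\tw{i}=M(i)[2i]$ and $M/\eta=M\otimes C$, where $C$ is the cone of $\eta:\Z(1)[1]\to\Z$. Put
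\[\eta^i_{MW}(X)=Hom_{\DM(pt,\Z)}(\Z(X),C\tw{i}),\qquad i\in\Z.\]
Throughout, $H$ is the line bundle $O_{\PP^1}(1)$. Its Thom space is $C\tw{1}$.

The proof rests on one construction (see Theorem \ref{u}).

\begin{theorem}\label{introu}
Every vector bundle $V$ of rank $r$ over a smooth scheme has a class $u_V:Th(V)\to C\tw{r}$ in $\DM(pt,\Z)$. These classes commute with pullback, and up to units they satisfy $u_{O\oplus V}=u_V\tw{1}$ and $u_H=id$.
\end{theorem}

Here is how it goes. The determinant of $V\oplus\det V$ is a square, so this bundle has an ordinary Thom class, which we restrict to a class $\kappa_V$ on $Th(V)$. For the external sum $H\boxplus H$, this class is a perfect pairing on $Th(H)$. Then $u_V$ is the transpose of $\kappa_{V\boxplus H}$.

From this we deduce the main theorem, which is \cite[Theorem 1.4]{Y} when $X$ is quasi-projective (see Section \ref{pbt}).

\begin{theorem}\label{main}
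Let $S\in Sm/k$ and $X\in Sm/S$, and let $E$ be a vector bundle of rank $n\geq1$ on $X$.
\begin{enumerate}
\item In $\DM(S,R)$,
\[R(\PP(E))/\eta\cong\bigoplus_{i=0}^{n-1}R(X)/\eta\tw{i},\qquad Th(E)/\eta\cong R(X)/\eta\tw{n}.\]
\item For $n$ odd,
\[R(\PP(E))\cong R(X)\oplus\bigoplus_{i=1}^{(n-1)/2}R(X)/\eta\tw{2i-1}\]
in $\DMe(S,R)$. With $l=\min\{\lfloor\frac{i+1}{2}\rfloor,\frac{n-1}{2}\}$, this gives
\[\CHW^i(\PP(E))\cong\CHW^i(X)\oplus\bigoplus_{j=1}^{l}\eta_{MW}^{i-2j}(X).\]
\item For $n$ even, there is a distinguished triangle
\[Th(\det E^\vee)\tw{n-2}\to R(\PP(E))\to R(X)\oplus\bigoplus_{i=1}^{n/2-1}R(X)/\eta\tw{2i-1}\xrightarrow{\mu}\]
in $\DM(S,R)$. If the Euler class $e(E^\vee)$ is zero in $H^n(X,W(\det E))$, then $\mu=0$ and
\[\CHW^i(\PP(E))\cong\CHW^i(X)\oplus\bigoplus_{j=1}^{n/2-1}\eta_{MW}^{i-2j}(X)\oplus\CHW^{i-n+1}(X,\det E^\vee).\]
For $S=X$ and $R=\Z$, the condition on $e(E^\vee)$ is also necessary for $\mu=0$.
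\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of \cite{Y}, whose method is extended to Grassmannian and flag bundles in \cite{Y3}. It finds the classes that split $\PP(E)$ by computing $\eta^i_{MW}$ in terms of Chow groups and $Sq^2$, using the slice filtration and Bachmann's structure theorem for the MW-motivic cohomology spectrum. It also computes the morphisms between twists of $\Z$ and $C$. Since it needs Chow groups without $2$-torsion, it reaches a general base through a Grassmannian and Levine's formula for the Euler class of a twisted bundle. Theorem \ref{introu} replaces all these steps, and we use no result of \cite{Y}. The description of $\eta^i_{MW}$ by $Sq^2$ is a separate theorem of \cite{Y}, which we do not reprove.

Two ideas are kept from \cite{Y}: checking globally defined maps on a trivializing cover, and treating even rank through $\PP(E\oplus O)$. The self-duality of $C$ and the splitting of $C\otimes C$ also appear there, with different proofs. The model for our construction is topological. The class $\kappa_V$ corresponds to the operation of Conner and Floyd that dualizes $c_1$ \cite{CF}. The class $u_V$ corresponds to Stong's projection onto $c_1$-spherical bordism, which dualizes $O(1)\otimes\det TM$ in $\mathbb{CP}^1\times M$ \cite[Chapter VIII]{St}. Buchstaber used this projection to orient that theory (see \cite{CLP}). Zolotarev \cite{Z} has constructed algebraic $c_1$-spherical cobordism and identified it with $MSL/\eta$. We use none of these results.

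\medskip
\textbf{Organization of this article.} Section \ref{prelim} collects standard facts on MW-motives and Thom classes. Section \ref{hopf} constructs $u_V$. Section \ref{pbt} treats projective spaces, then odd rank, then even rank.

\medskip
\textbf{Conventions.} The field $k$ is infinite and perfect of characteristic different from $2$, and $pt=Spec(k)$. Smooth schemes are separated and of finite type. Coefficients are $\Z$ unless indicated, and $[-,-]$ denotes morphisms in $\DM(pt)$. The bundle $\PP(E)$ parametrizes lines in $E^\vee$. We write $\Z(Y)/\Z(Y')$ for the cone of an inclusion $Y'\subseteq Y$. For a vector bundle $V$ on $Y$, we put $Th(V)=\Z(V)/\Z(V\setminus 0)$ and let $z_V:\Z(Y)\to Th(V)$ be the map given by the zero section.

The notation $f\doteq g$ means that $f=ag$ for a unit $a$ of the ring $[\Z,\Z]$, which acts centrally on all motives. Every automorphism of $\Z(q)[p]$ over $pt$ is such a unit, so permutations of Tate twists do not affect $\doteq$.

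\section{MW-Motives and Oriented Bundles}\label{prelim}
We quote three foundational statements. Apart from them, we use only the Rost-Schmid complex and the fact that $\PP^2$ is the cone of the Hopf map.

\begin{proposition}[{\cite[Chapters 3 and 4]{BCDFO}, \cite{CD}, \cite{Y1}, \cite{Y2}}]\label{formal}
\
\begin{enumerate}
\item The categories $\DMe(S)$ and $\DM(S)$ are tensor triangulated. In the latter $\Z(1)$ is invertible, and $\DM(pt)$ has an exact internal Hom. The functor $Y\mapsto\Z(Y)$ on $Sm/S$ is monoidal, is $\mathbb{A}^1$-invariant and satisfies Zariski excision (Mayer-Vietoris). Thom spaces take external sums to tensor products.
\item A smooth map $f:S'\to S$ induces a monoidal base change functor $f^*$ with a left adjoint $f_\#$. One has $f_\#\Z(Y)=\Z(Y)$ and $f_\#(N\otimes f^*M)=f_\#N\otimes M$. Extension of coefficients is monoidal and sends $\Z(Y)$ to $R(Y)$. These functors are exact and respect Thom spaces.
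\item (Cancellation) The functor $\DMe(pt)\to\DM(pt)$ is fully faithful.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Chapter 3, \S4]{BCDFO}, \cite{F1}, \cite[\S3.5]{AF}}]\label{compare}
Let $Y\in Sm/k$.
\begin{enumerate}
\item For $Z\subseteq Y$ closed and integers $p\geq2q$,
\[[\Z(Y)/\Z(Y\setminus Z),\Z(q)[p]]\cong H^{p-q}_Z(Y,K^{MW}_q),\]
compatibly with pullbacks, products and multiplication by $\eta$.
\item A bundle $V$ of rank $r$ on $Y$ has a class $t_V\in\CHW^r_Y(V,\det V^\vee)$, and multiplication by it is an isomorphism
\[H^i(Y,K^{MW}_j(\det V))\cong H^{i+r}_Y(V,K^{MW}_{j+r}).\]
One has $t_{V\oplus V'}\doteq t_Vt_{V'}$, and $t_V$ restricts to $e(V)$ on the zero section. Twists matter only modulo squares of line bundles.
\end{enumerate}
\end{proposition}

An \emph{orientation} of $V$ is a line bundle $L$ with an isomorphism $\det V\cong L^{\otimes2}$. Oriented bundles of positive rank are Zariski locally trivial: choose bases of $L$ and $V$, and rescale one basis vector of $V$.

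\begin{proposition}[{\cite[Theorem 1.2]{An}}]\label{orient}
Oriented bundles $V$ of rank $r$ on smooth schemes have classes $th(V)\in[Th(V),\Z\tw{r}]$. They are compatible with pullbacks and isomorphisms, are multiplicative for direct sums, and satisfy $th(O_{pt})=id$.
\end{proposition}

We denote a motive $M$ over $pt$ and its base change to $X\in Sm/k$ by the same letter. Let $N$ be the motive of a smooth $X$-scheme, or a Thom space over such a scheme. By adjunction, a morphism $w:N\to M$ over $pt$ is the same as a morphism $N\to M$ over $X$. We say that $w$ is \emph{locally} $w_0:N_0\to M$ if $X$ is covered by open sets $U$ over which the scheme and the bundle come from $pt$ and $w$ is the pullback of $w_0$ along $\Z(U)\otimes N_0\to N_0$. The morphism over $X$ then restricts on each $U$ to the base change of $w_0$.

\begin{proposition}\label{local}
In $\DMe(X)$ and $\DM(X)$, a morphism that is invertible on the members of an open cover is invertible.
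\end{proposition}
\begin{proof}
Its cone $K$ satisfies $K\otimes\Z(U)=j_\#j^*K=0$ for every open $j:U\to X$ contained in a member of the cover. Mayer-Vietoris and induction on the size of a finite subcover give $K=K\otimes\Z(X)=0$.
\end{proof}

In particular, for an oriented bundle $V$ of rank $r$ on $Y$, the map $th(V):Th(V)\to\Z\tw{r}$ is an isomorphism over $Y$. Tensoring it with the Thom space of another bundle $V'$ on $Y$ gives
\begin{equation}\label{thom}Th(V\oplus V')\cong Th(V')\tw{r}.\end{equation}
Over $pt$, this is the diagonal $Th(V\oplus V')\to Th(V)\otimes Th(V')$ followed by $th(V)\otimes1$, so it commutes with pullbacks.

The next statement is known (compare \cite[Theorem 6.2]{Y2} and \cite[Proposition 2.6 and the proof of Theorem 5.14]{Y}). We include its proof.

\begin{proposition}\label{euler}
Let $V$ be any bundle of rank $r\geq1$ on $X\in Sm/k$. In $\DM(X)$:
\begin{enumerate}
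\item $Th(V)\cong Th(\det V)\tw{r-1}$;
\item $z_V\otimes\eta=0$ if and only if $e(V)=0$ in $H^r(X,W(\det V^\vee))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\Lambda=\det V$. Both $\Lambda\oplus\Lambda$ and $V\oplus\Lambda$ are oriented, so
\[Th(\Lambda)^{\otimes2}\cong\Z\tw{2},\qquad Th(V)\otimes Th(\Lambda)\cong\Z\tw{r+1}.\]
Hence $Th(\Lambda)$ is invertible and (1) holds.

Tensoring with $Th(\Lambda)$ turns $z_V$ into the restriction of $th(V\oplus\Lambda)$ to $Th(\Lambda)$. The classes $th(V\oplus\Lambda)$ and $t_Vt_\Lambda$ generate the same free $\CHW^0(X)$-module of rank one. So this restriction is $e(V)t_\Lambda$, up to a unit of $\CHW^0(X)$. By Proposition \ref{compare}, $z_V\otimes\eta$ therefore vanishes exactly when $\eta\, e(V)$ vanishes in
\[H^r(X,K^{MW}_{r-1}(\Lambda))\cong[Th(\Lambda),\Z(r)[2r+1]].\]
This group is $H^r(X,W(\Lambda))$, because the map of Rost-Schmid complexes induced by $K^{MW}_{r-1}\to W$ is onto in degree $r-1$ and bijective in degrees $\geq r$.
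\end{proof}

\section{Thom Classes Modulo the Hopf Map}\label{hopf}
In this section we work in $\DM(pt)$ unless stated otherwise. The cone $C$ comes with a distinguished triangle
\begin{equation}\label{cone}\Z\xrightarrow{\iota}C\xrightarrow{\partial}\Z\tw{1}\xrightarrow{-\eta[1]}\Z[1].\end{equation}
We need one classical fact about stunted projective spaces.

\begin{proposition}\label{stunted}
Let $1\leq r\leq N$ and $V=O_{\PP^N}(1)^{\oplus r}$. Write points of $\PP^N$ as $[x:y]$, where $x$ consists of the first $r$ coordinates. Put $\PP^{r-1}=\{y=0\}$ and $Q=\{x=0\}\cong\PP^{N-r}$. Then $z_V$ factors as
\[\Z(\PP^N)\to\Z(\PP^N)/\Z(\PP^{r-1})\cong Th(V|_Q)\to Th(V),\]
where the isomorphism is compatible with the inclusions $\PP^N\subset\PP^{N+1}$.
\end{proposition}
\begin{proof}
The total space of $V$ is $\{[x:y:v]\in\PP^{N+r}\mid(x,y)\neq0\}$. The zero section is homotopic to $\sigma[x:y]=[x:y:x]$, which does not vanish on $\{x\neq0\}$. Since $\{x\neq0\}$ is a vector bundle over $\PP^{r-1}$, homotopy invariance and excision give
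\[\Z(\PP^N)/\Z(\PP^{r-1})\cong\Z(\PP^N)/\Z(\{x\neq0\})\cong\Z(\{y\neq0\})/\Z(\{x\neq0,\,y\neq0\}).\]
The map $[x:y]\mapsto[0:y:x]$ identifies the last term with $Th(V|_Q)$. On $\{y\neq0\}$, the formula $[tx:y:x]$ is a homotopy of pairs from this map to $\sigma$.
\end{proof}

The plane $\PP^2$ is the cone of the Hopf map $\mathbb{A}^2\setminus0\to\PP^1$ \cite[Lemma 6.2.1]{Mo}. So the twist of \eqref{cone} by $\tw{1}$ is isomorphic to the triangle of the triple $(\PP^2,\PP^1,\PP^0)$. Using Proposition \ref{stunted} with $r=1$, we identify
\[C\tw{1}=\Z(\PP^2)/\Z(\PP^0)=Th(H).\]
Up to units, $\iota\tw{1}$ is then the inclusion of the Thom space of a fibre of $H$, and $\partial\tw{1}$ is the projection to $\Z(\PP^2)/\Z(\PP^1)\cong\Z\tw{2}$.

Consider a family of maps $w_V:Th(V)\to M\tw{rk\,V}$, indexed by all vector bundles on smooth schemes. Call it \emph{natural} if it is compatible with pullbacks and isomorphisms, and \emph{stable} if $w_{O\oplus V}\doteq w_V\tw{1}$. The bundle $H\boxplus H$ restricts to $O\oplus H$ on $pt\times\PP^1$ and to $H\oplus O\cong O\oplus H$ on $\PP^1\times pt$. So every natural stable family satisfies
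\begin{equation}\label{fibre}w_{H\boxplus H}\circ(\iota\tw{1}\otimes1)\doteq w_H\tw{1}\doteq w_{H\boxplus H}\circ(1\otimes\iota\tw{1}).\end{equation}

\begin{definition}
For $V$ of rank $r$, orient $V\oplus\det V$ by the line bundle $\det V$, and let $\kappa_V$ be the composite
\[Th(V)\longrightarrow Th(V\oplus\det V)\xrightarrow{\ th\ }\Z\tw{r+1},\]
where the first arrow comes from the inclusion of the summand $V$.
\end{definition}

\begin{proposition}\label{dual}
\
\begin{enumerate}
\item The family $\kappa_V$ is natural and stable, and $\kappa_H\doteq\partial\tw{1}$.
\item The pairing $b=\kappa_{H\boxplus H}\tw{-2}:C\otimes C\to\Z\tw{1}$ is perfect: for every $M$, the map
\[[M,C]\longrightarrow[M\otimes C,\Z\tw{1}],\qquad w\mapsto b\circ(w\otimes1)\]
is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Naturality and stability follow from Proposition \ref{orient}. Let $L=O_{\PP^2}(1)$, and let $q:\Z(\PP^2)\to Th(H)$ be the projection, which is a split epimorphism. Proposition \ref{stunted} for $N=2$, first with $r=1$ and then with $r=2$, gives
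\[\kappa_H\circ q=\kappa_L\circ z_L=th(L\oplus L)\circ z_{L\oplus L}\doteq\partial\tw{1}\circ q.\]

(2) Write $M^*=\underline{Hom}(M,\Z\tw{1})$ and let $f:C\to C^*$ be adjoint to $b$. We must show that $f$ is invertible. By (1) and \eqref{fibre}, $b(\iota\otimes1)\doteq\partial\doteq b(1\otimes\iota)$. In other words,
\[f\iota\doteq\partial^*,\qquad\iota^*f\doteq\partial.\]
Dualizing \eqref{cone} gives a distinguished triangle
\[\Z\xrightarrow{\partial^*}C^*\xrightarrow{\iota^*}\Z\tw{1}\longrightarrow\Z[1].\]
Its last arrow is $\eta[1]$ up to a unit: for an invertible object $G$, tensoring the transpose of a map $G\to\Z$ with $G$ returns that map. Hence there is an isomorphism $g:C^*\to C$ with $g\partial^*\doteq\iota$ and $\partial g\doteq\iota^*$.

The endomorphism $\varphi=gf$ of $C$ now satisfies $\varphi\iota=a\iota$ and $\partial\varphi=a'\partial$ for units $a,a'$. So $\varphi-a'$ factors through $\iota$, and $\varphi-a$ kills $\iota$. Thus
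\[(\varphi-a)(\varphi-a')=0,\]
and $\varphi$ has the inverse $(aa')^{-1}(a+a'-\varphi)$.
\end{proof}

\begin{theorem}\label{u}
There is a natural stable family $u_V:Th(V)\to C\tw{rk\,V}$ with $u_H\doteq id$.
\end{theorem}
\begin{proof}
For $V$ of rank $r$, let $u_V$ be the unique map that corresponds, under a twist of the bijection in Proposition \ref{dual}(2), to
\[\kappa_{V\boxplus H}:Th(V)\otimes C\tw{1}\longrightarrow\Z\tw{r+2}.\]
By uniqueness, $u$ inherits naturality and stability from $\kappa$. For $V=H$ the displayed map is the pairing itself, so $u_H\doteq id$.
\end{proof}

\begin{coro}\label{mult}
\
\begin{enumerate}
\item There is a map $m:C\otimes C\to C$ with $m(\iota\otimes1)\doteq id\doteq m(1\otimes\iota)$. Consequently $id_C\otimes\eta=0$ and $C\otimes C\cong C\oplus C\tw{1}$.
\item For every bundle $V$ of rank $r$ on $X\in Sm/k$, one has $Th(V)/\eta\cong C\tw{r}$ in $\DM(X)$.
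\end{enumerate}
\end{coro}
\begin{proof}
(1) Take $m=u_{H\boxplus H}\tw{-2}$ and apply \eqref{fibre}. Then $1\otimes\iota$ is a split monomorphism, so \eqref{cone} splits after tensoring with $C$.

(2) Locally on $X$, the map $u_{V\boxplus H}:Th(V)\otimes C\tw{1}\to C\tw{r+1}$ is $u_{O^{\oplus r}\oplus H}\doteq id$. Apply Proposition \ref{local}.
\end{proof}

\section{Proof of the Projective Bundle Theorem}\label{pbt}
\begin{definition}
Let $L$ be a line bundle on $Y\in Sm/k$ and let $r\geq1$ be odd. Orient $L^{\oplus(r-1)}$ by $L^{\otimes(r-1)/2}$, and define $c_r(L)$ as the composite
\[\Z(Y)\xrightarrow{\ z\ }Th(L^{\oplus r})\overset{\eqref{thom}}{\cong}Th(L)\tw{r-1}\xrightarrow{u_L\tw{r-1}}C\tw{r}.\]
For even $N\geq0$, with $p:\Z(Y)\to\Z$ the structure map, put
\[A_N=\Z\oplus\bigoplus_{i=1}^{N/2}C\tw{2i-1},\qquad\theta_N=(p,c_1(L),c_3(L),\dots,c_{N-1}(L)):\Z(Y)\to A_N.\]
\end{definition}

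These maps commute with pullback. By cancellation they are morphisms of $\DMe(pt)$. On a projective bundle we always take $L=O(1)$ and omit it from the notation.

\begin{proposition}\label{space}
Let $r$ be odd and $N$ be even.
\begin{enumerate}
\item On $\PP^r$, the map $c_r$ is the composite $\Z(\PP^r)\to\Z(\PP^r)/\Z(\PP^{r-1})\cong\Z\tw{r}\xrightarrow{\iota\tw{r}}C\tw{r}$.
\item On $\PP^{r+1}$, it is the composite $\Z(\PP^{r+1})\to\Z(\PP^{r+1})/\Z(\PP^{r-1})\cong C\tw{r}$.
\item The map $\theta_N:\Z(\PP^N)\to A_N$ is an isomorphism in $\DMe(pt)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{stunted} and naturality, $c_r$ is the projection modulo $\Z(\PP^{r-1})$, followed by an isomorphism onto $Th(O_Q(1))\tw{r-1}$ and then by $u_{O_Q(1)}\tw{r-1}$. In (2), $Q$ is a line and $u_H\doteq id$. In (1), $Q$ is a point, and $u_{O_{pt}}$ is the restriction of $u_H$ to a fibre, which is $\iota\tw{1}$ up to a unit.

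By cancellation we may prove (3) in $\DM(pt)$. The case $N=0$ is trivial. For $N\geq2$, (2) gives a distinguished triangle
\[\Z(\PP^{N-2})\longrightarrow\Z(\PP^N)\xrightarrow{c_{N-1}}C\tw{N-1}\longrightarrow.\]
By induction, $\theta_{N-2}:\Z(\PP^N)\to A_{N-2}$ restricts to an isomorphism on the first term. So it splits the triangle, and $\theta_N=(\theta_{N-2},c_{N-1})$ is invertible.
\end{proof}

From now on, $E$ is a bundle of rank $n\geq1$ on $X\in Sm/k$.

\begin{theorem}\label{odd}
If $n$ is odd, $\theta_{n-1}:\Z(\PP(E))\to A_{n-1}$ is an isomorphism in $\DMe(X)$.
\end{theorem}
\begin{proof}
It is locally the isomorphism of Proposition \ref{space}(3). Apply Proposition \ref{local}.
\end{proof}

\begin{theorem}\label{even}
Let $n$ be even, and complete $\theta_{n-2}$ to a distinguished triangle
\[F\xrightarrow{\ g\ }\Z(\PP(E))\xrightarrow{\theta_{n-2}}A_{n-2}\xrightarrow{\ \mu\ }F[1]\]
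in $\DM(X)$. Then:
\begin{enumerate}
\item $F/\eta\cong C\tw{n-1}$ and $F\cong Th(\det E^\vee)\tw{n-2}$;
\item $\mu\otimes id_C=0$;
\item $\mu=0$ if and only if $e(E^\vee)=0$ in $H^n(X,W(\det E))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $P=\PP(E)$, $P'=\PP(E\oplus O)$ and $T=Th(E^\vee)$. Then $P'\setminus P=E^\vee$. Let $s:X\to P'$ be its zero section. Since $P'\setminus s(X)$ is a line bundle over $P$, excision gives a distinguished triangle
\[\Z(P)\longrightarrow\Z(P')\xrightarrow{\ t\ }T\longrightarrow,\qquad ts=z_{E^\vee}.\]
Let $\theta'$ be the map $\theta_{n-2}$ of $P'$. By Theorem \ref{odd}, $(\theta',c_{n-1})$ identifies $\Z(P')$ with $A_{n-2}\oplus C\tw{n-1}$. So $\theta'$ is a split epimorphism, and $c_{n-1}$ identifies its fibre with $C\tw{n-1}$. The octahedral axiom for $\Z(P)\to\Z(P')\to A_{n-2}$ now gives a distinguished triangle
\[F\xrightarrow{\ h\ }C\tw{n-1}\longrightarrow T\xrightarrow{\ \delta\ }F[1],\qquad h=c_{n-1}g,\quad\delta t=\mu\theta'.\]

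(1) Over an open set where $E$ is trivial, $\theta_{n-2}$ is invertible on $\Z(\PP^{n-2})$. There $g$ induces an isomorphism
\[F\cong\Z(\PP^{n-1})/\Z(\PP^{n-2})\cong\Z\tw{n-1},\]
under which $h$ is $\iota\tw{n-1}$ by Proposition \ref{space}(1). Over $X$, define
\[\psi=m\tw{n-1}\circ(h\otimes1):F\otimes C\longrightarrow C\tw{n-1}.\]
Since $m(\iota\otimes1)\doteq id$, the map $\psi$ is locally invertible, hence invertible. Since $m(1\otimes\iota)\doteq id$, we may rescale $\psi$ by a unit so that $\psi(1\otimes\iota)=h$. We obtain an isomorphism of distinguished triangles
\[\xymatrix@C=3pc{
F\ar[r]^-{1\otimes\iota}\ar@{=}[d]&F\otimes C\ar[r]^-{1\otimes\partial}\ar[d]_{\psi}^{\cong}&F\tw{1}\ar[r]^-{-1\otimes\eta[1]}\ar[d]^{\cong}&F[1]\ar@{=}[d]\\
F\ar[r]^-{h}&C\tw{n-1}\ar[r]&T\ar[r]^-{\delta}&F[1].
}\]
Thus $F\cong T\tw{-1}$, which is $Th(\det E^\vee)\tw{n-2}$ by Proposition \ref{euler}(1).

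(2) The diagram identifies $\delta$ with multiplication by $\eta$, so $\delta\otimes id_C=0$ by Corollary \ref{mult}(1). The map $\mu$ factors through $\delta$, because $\theta'$ has a section.

(3) Since $\theta'$ has a section, $\mu=0$ if and only if $\delta t=0$. By the diagram, this is equivalent to $t\otimes\eta=0$. (Tensor with the invertible object $G=\Z(1)[1]$ and use $\eta\otimes id_G\doteq id_G\otimes\eta$.) The section $s$ splits $\Z(P')$ as $\Z\oplus K$, where $K$ is the fibre of $p$. By Theorem \ref{odd}, $K$ is a sum of twists of $C$. Hence $id_K\otimes\eta=0$, and so $t|_K\otimes\eta=0$. On the other summand $t$ is $z_{E^\vee}$. Thus $\mu=0$ if and only if $z_{E^\vee}\otimes\eta=0$, and Proposition \ref{euler}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First take $S=X$ and $R=\Z$. The statements about motives in (2) and (3) are Theorems \ref{odd} and \ref{even}, and the formula for $Th(E)/\eta$ is Corollary \ref{mult}(2). Corollary \ref{mult}(1) gives $A_N/\eta\cong\bigoplus_{i=0}^NC\tw{i}$. This yields the formula for $\Z(\PP(E))/\eta$, since that motive is $A_{n-1}/\eta$ for odd $n$, and is $A_{n-2}/\eta\oplus C\tw{n-1}$ for even $n$ by Theorem \ref{even}(1) and (2). For general $S$ and $R$, apply $f_\#$ for $f:X\to S$ and extend coefficients.

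For the Chow-Witt groups, take $S=pt$ and $R=\Z$, and apply $[-,\Z\tw{i}]$. Propositions \ref{dual}(2) and \ref{compare} give
\begin{align*}
[\Z(X)/\eta\tw{2j-1},\Z\tw{i}]&\cong[\Z(X),C\tw{i-2j}]=\eta^{i-2j}_{MW}(X),\\
[Th(\det E^\vee)\tw{n-2},\Z\tw{i}]&\cong\CHW^{i-n+1}(X,\det E^\vee).
\end{align*}
Finally, $[\Z(X),\Z\tw{d}]=H^d(X,K^{MW}_d)=0$ for $d<0$. So \eqref{cone} shows that $\eta^d_{MW}(X)=0$ for $d\leq-2$, and the terms with $j>\lfloor\frac{i+1}{2}\rfloor$ may be dropped.
\end{proof}

\begin{thebibliography}{BCDF{\O}}
\bibitem[An]{An} A. Ananyevskiy, \emph{SL-oriented cohomology theories}, Contemp. Math. 745 (2020), 1--19; arXiv:1901.01597.
\bibitem[AF]{AF} A. Asok and J. Fasel, \emph{Comparing Euler classes}, Q. J. Math. 67 (2016), 603--635; arXiv:1306.5250.
\bibitem[BCDF{\O}]{BCDFO} T. Bachmann, B. Calm\`es, F. D\'eglise, J. Fasel and P. A. {\O}stv{\ae}r, \emph{Milnor-Witt motives}, arXiv:2004.06634.
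\bibitem[CLP]{CLP} G. Chernykh, I. Limonchenko and T. Panov, \emph{SU-bordism: structure results and geometric representatives}, Russian Math. Surveys 74 (2019); arXiv:1903.07178.
\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Local and stable homological algebra in Grothendieck abelian categories}, Homology Homotopy Appl. 11 (2009), 219--260.
\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, \emph{Torsion in SU-bordism}, Mem. Amer. Math. Soc. 60 (1966).
\bibitem[F1]{F1} J. Fasel, \emph{Groupes de Chow-Witt}, M\'em. Soc. Math. Fr. 113 (2008).
\bibitem[F2]{F2} J. Fasel, \emph{The projective bundle theorem for $I^j$-cohomology}, J. K-Theory 11 (2013), 413--464.
\bibitem[Mo]{Mo} F. Morel, \emph{An introduction to $\mathbb{A}^1$-homotopy theory}, ICTP Lect. Notes XV (2004), 357--441.
\bibitem[St]{St} R. E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.
\bibitem[Y]{Y} N. Yang, \emph{Projective bundle theorem in MW-motivic cohomology}, Doc. Math. 26 (2021); arXiv:2006.11774.
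\bibitem[Y1]{Y1} N. Yang, \emph{General motivic cohomology and symplectic orientation}, arXiv:1810.12802.
\bibitem[Y2]{Y2} N. Yang, \emph{Quaternionic projective bundle theorem and Gysin triangle in MW-motivic cohomology}, Manuscripta Math. 164 (2021), 39--65.
\bibitem[Y3]{Y3} N. Yang, \emph{Split Milnor-Witt motives and its applications to fiber bundles}, arXiv:2011.00833.
\bibitem[Z]{Z} E. Zolotarev, \emph{The geometric diagonal of the special linear algebraic cobordism}, arXiv:2409.16962.
\end{thebibliography}
\end{document}
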